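\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Graphical Channels, Output Entropy,\\ and a Short Proof of Entropy Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a one-page proof of the theorem of Abbe and Montanari that, for a graphical channel on a sparse random hypergraph whose kernel satisfies a convexity hypothesis, the conditional entropy per node converges almost surely. The proof works with the entropy of the edge variables. This quantity is exactly superadditive, by one identity for $-p\log p$ and Jensen's inequality. A separate argument, which uses symmetry in place of convexity, shows that the theorem holds for every kernel.
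\end{abstract}

\section{Introduction}
This paper concerns the following inference problem. Each vertex of a sparse random hypergraph carries a hidden symbol, and each edge reports a noisy function of the symbols on its vertices. Planted constraint satisfaction problems (CSPs) are of this type, and so are low-density generator matrix (LDGM) codes. The stochastic block model is a limiting case. Abbe and Montanari \cite{AM} introduced this class under the name of graphical channels. Their main theorem states that, under a convexity condition called Hypothesis H, the normalized entropy of the hidden symbols given the reports converges almost surely to a constant.

The simplest earlier proof that we know is the original one. Later works \cite{CKPZ,PP} also compute the limit, for positive kernels and under related hypotheses, by much longer arguments. The proof in \cite{AM} adapts the interpolation method of \cite{GT}. It gives each edge its own Poisson intensity and differentiates the conditional entropy along a path on which the noise terms cancel. It then expands a logarithm in replicas. The resulting terms are not convex, so the proof changes the measure on the output, uses the exchangeability of the planted assignment with the replicas, and resums the series.

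We work instead with the entropy of the \emph{outputs}. A new edge increases it by the entropy of the predicted value of that edge. The entropy of any probability vector $p$ is a constant minus a positive combination of the sums $\sum_z(1-p(z))^l$, and these sums are exactly what Hypothesis H controls. Hence the increment is concave in the law of the endpoints, for every graph and every value of the earlier outputs. There is nothing to differentiate and no noise term to cancel. The change of measure, the exchangeability step and the resummation also disappear. The argument is still an interpolation, in the edge-by-edge form of \cite{BGT,Sal}. The series for $p\log p$ is used in a similar way in \cite{CKPZ}, and the final appeals to Fekete's lemma and to bounded differences are as in \cite{AM}.

It is natural to ask whether convexity is needed at all. Without it the existence of such limits has been an obstacle, and is for instance an assumption in \cite{DM}. We show that Hypothesis H can be dropped. This second proof is longer than the first, which does not depend on it. It uses no replicas, and it makes the convexity computations in the applications of \cite{AM} unnecessary. It relies on the pinning lemma of \cite{Mon,RT}, and on the idea, found in \cite{BP}, of probing posterior marginals with a weak side channel. The closest work is that of Ho \cite{Ho} on non-convex vector spin glasses, which also compares a large system with equal blocks and uses a symmetry exchanging two blocks.

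\section{The model}\label{model}
Fix an integer $k\ge1$, a density $\alpha>0$, finite alphabets $\X$ and $\Y$ with $|\Y|\ge2$, and a kernel $Q(\cdot|\cdot)$ from $\X^k$ to $\Y$. Logarithms are natural, $h(p)$ is the entropy of a probability vector $p$, and $c=\log|\Y|$.
\begin{itemize}
\item A \emph{graph} $g$ on $V=[n]$ is a finite list of \emph{edges} $I=(v_1,\dots,v_k)\in V^k$. An edge is \emph{proper} if its vertices are distinct. We write $g+I$ for $g$ with the edge $I$ added.
\item The node variables $X$ are uniform on $\X^V$. Given $X$, each edge $I$ independently produces an output $Y_I$ with law $Q(\cdot|X[I])$, where $X[I]=(X_{v_1},\dots,X_{v_k})$. The list of outputs is $Y_g$.
\end{itemize}
We use two random graphs, each with a Poisson$(\alpha n)$ number of independent edges.
\begin{itemize}
\item In $G\sim\cP_k(\alpha,n)$, for $n\ge k$, the edges are uniform among proper edges. Each $k$-set thus receives an independent Poisson$(\alpha n/\binom nk)$ number of edges. This is the ensemble of \cite{AM}.
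\item In $G^*\sim\cP^*_k(\alpha,n)$, the edges are uniform in $V^k$.
\end{itemize}
The vertices of each edge therefore enter $Q$ in random order. The order is not specified in \cite{AM}, but this is the convention that the proof there requires. It is immaterial when permuting the inputs of $Q$ only relabels the outputs, as in all the examples of \cite{AM}. Increasing order is covered in Appendix~\ref{order}.

\section{Main Results}
\begin{definition}
The output entropy and the conditional entropy of a graph $g$ are $F(g)=H(Y_g)$ and $H^{(n)}_g(X|Y)=H(X|Y_g)$. We set
\[
F_n=\E F(G^*),\qquad H^{(n)}(X|Y)=\E H^{(n)}_G(X|Y),\qquad H(Q)=|\X|^{-k}\sum_{u\in\X^k}h\big(Q(\cdot|u)\big).
\]
\end{definition}

\begin{definition}
For a probability measure $\nu$ on $\X^l$, let $U_1,\dots,U_k$ be independent with law $\nu$, and
\[
\Gamma_l(\nu)=\frac1{|\Y|}\,\E\sum_{z\in\Y}\prod_{j=1}^l\Big(1-Q\big(z\,\big|\,U_1^{(j)},\dots,U_k^{(j)}\big)\Big).
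\]
\end{definition}

\noindent{\bf Hypothesis H} \cite{AM}{\bf .} All the functions $\Gamma_l$, $l\ge1$, are convex.

\begin{thm}\label{add}
Under Hypothesis H, $F_{n_1+n_2}\ge F_{n_1}+F_{n_2}$ for all $n_1,n_2\ge1$.
\end{thm}

\begin{corollary}\label{conv}
Under Hypothesis H, for $n_1,n_2\ge k$,
\begin{equation}\label{sub}
H^{(n_1+n_2)}(X|Y)\le H^{(n_1)}(X|Y)+H^{(n_2)}(X|Y)+3\alpha c\tbinom k2,
\end{equation}
and $\frac1nH^{(n)}(X|Y)$ converges to $C_k(\alpha,Q)=\log|\X|+\alpha H(Q)-\sup_nF_n/n$.
\end{corollary}

The next statement is the main theorem of \cite{AM} (Theorem 3.5 there).

\begin{thm}[Abbe and Montanari]\label{conc}
Under Hypothesis H, almost surely,
\[
\lim_{n\to\infty}\frac1nH^{(n)}_G(X|Y)=C_k(\alpha,Q).
\]
\end{thm}

These three statements are proved in full in Section~\ref{short}.

In \cite[Theorem 3.3]{AM}, the intermediate inequality \eqref{sub} is stated without the additive constant, but its proof treats $k$ distinct vertices as $k$ independent ones. We do not prove that form. It is false when each $k$-set has a fixed order (Proposition~\ref{counter}), and we do not know whether it holds for random order. The constant has no effect on the limit theorems.

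Our last result, proved in Section~\ref{general} and Appendix~\ref{lemmas}, removes the hypothesis.

\begin{thm}\label{all}
For every kernel $Q$, the sequence $F_n/n$ converges. Consequently $\frac1nH^{(n)}(X|Y)$ converges, and $\frac1nH^{(n)}_G(X|Y)$ converges almost surely to the same limit.
\end{thm}

\section{Applications}
In \cite{AM}, Hypothesis H is checked separately for planted SAT, NAE-SAT, XORSAT and LDGM codes (the last two for even $k$), and for the disassortative block model. Theorem~\ref{all} needs no such check. It applies to every CSP kernel, and to LDGM codes of any degree over any finite channel. Odd degrees over the binary symmetric channel were treated in \cite{CKPZ}.

For the symmetric two-community block model, it is shown in \cite[Section 4.2]{AM} that the conditional entropy is, for large $n$, within $O(n/\gamma)$ of that of a graphical channel of density $\gamma$. Theorem~\ref{all} then gives the existence of the limit in the assortative case too. That case was settled in \cite{YP} through a uniqueness theorem for belief propagation fixed points.

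\section{Proof of Theorems \ref{add} and \ref{conc}: the entropy of one more output}\label{short}
By the chain rule,
\begin{equation}\label{chain}
F(g+I)-F(g)=H(Y_I|Y_g)\in[0,c].
\end{equation}
In particular, adding or replacing one edge changes $F$ by at most $c$.

\begin{lemma}\label{concave}
Under Hypothesis H, for every graph $g$, the map $\rho\mapsto\E_{I\sim\rho^{\otimes k}}F(g+I)$ is concave on the probability measures on $V$.
\end{lemma}

\begin{proof}
Fix a value of $Y_g$. Let $\mu$ be the conditional law of $X$, and let $p_I=\sum_x\mu(x)Q(\cdot|x[I])$ be that of $Y_I$. By \eqref{chain}, it suffices to show that $\E_Ih(p_I)$ is concave in $\rho$. The identity $-p\log p=(1-p)-\sum_{l\ge2}\frac{(1-p)^l}{l(l-1)}$, valid on $[0,1]$, gives
\[
\E_Ih(p_I)=|\Y|-1-\sum_{l\ge2}\frac1{l(l-1)}\,\E_I\sum_{z\in\Y}\big(1-p_I(z)\big)^l .
\]
Multiplying out the $l$-th power,
\[
\E_I\sum_{z\in\Y}\big(1-p_I(z)\big)^l=|\Y|\sum_{x^{(1)},\dots,x^{(l)}}\mu(x^{(1)})\cdots\mu(x^{(l)})\,\Gamma_l(\nu),
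\]
where $\nu$ is the image of $\rho$ under $v\mapsto(x^{(1)}_v,\dots,x^{(l)}_v)$. Since $\nu$ is linear in $\rho$, this is convex in $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Split $V=[n_1+n_2]$ into blocks $V_1,V_2$ of sizes $n_1,n_2$. A \emph{global} edge is uniform in $V^k$. A \emph{local} edge picks block $b$ with probability $n_b/(n_1+n_2)$ and is then uniform in $V_b^k$. The uniform measure on $V$ is the mixture of those on the blocks with these same weights. By Lemma~\ref{concave} and Jensen's inequality, for every $g$,
\[
\E F(g+\text{global edge})\ge\E F(g+\text{local edge}).
\]
Replace the edges of $G^*$ by independent local edges, one at a time. Conditionally on the number of edges, no step increases $\E F$. By Poisson splitting, the final graph is a disjoint union of samples of $\cP_k^*(\alpha,n_1)$ and $\cP_k^*(\alpha,n_2)$. The outputs of the two parts are independent, so its mean output entropy is $F_{n_1}+F_{n_2}$.
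\end{proof}

\begin{lemma}\label{transfer}
For every kernel,
\begin{equation}\label{compare}
\big|H^{(n)}(X|Y)-\big(n\log|\X|+\alpha nH(Q)-F_n\big)\big|\le\alpha c\tbinom k2,
\end{equation}
and $\frac1n\big(H_G^{(n)}(X|Y)-H^{(n)}(X|Y)\big)\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $M$ be the number of edges of $G$. They are proper, so $H(X|Y)=H(X)+H(Y|X)-H(Y)$ reads
\begin{equation}\label{bayes}
H^{(n)}_G(X|Y)=n\log|\X|+MH(Q)-F(G).
\end{equation}
We can obtain $G$ from $G^*$ by replacing each improper edge with a uniform proper one. On average there are at most $\alpha\binom k2$ such edges, which proves \eqref{compare}.

Next, let $G$ consist of the first $M$ terms of an i.i.d.\ sequence of proper edges, and $G'$ of the first $m=\lceil\alpha n\rceil$. Then $|F(G)-F(G')|\le c|M-m|$, and the bounded differences inequality \cite[Theorem 6.2]{BLM} gives
\[
\pp\{|F(G')-\E F(G')|\ge\e n\}\le2e^{-2\e^2n^2/(mc^2)}.
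\]
Also $\E|M-m|=O(\sqrt n)$, and $\pp\{|M-m|\ge\e n\}$ is exponentially small in $n$. Hence, for each $\e>0$, the quantity \eqref{bayes} is within $\e n$ of its mean except with exponentially small probability. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv} and Theorem \ref{conc}]
Theorem~\ref{add} and \eqref{compare} give \eqref{sub}. By Fekete's lemma on superadditive sequences, $F_n/n\to\sup_nF_n/n\le\alpha c$. Both limits now follow from Lemma~\ref{transfer}.
\end{proof}

\section{Proof of Theorem \ref{all}: symmetry in place of convexity}\label{general}
We show that, when the blocks have equal size, a global and a local edge add nearly the \emph{same} entropy. Let $V$ consist of $r\ge2$ blocks $V_1,\dots,V_r$ of size $n$. A global edge is uniform in $V^k$, and a local edge is uniform in $V_b^k$ for a uniform block $b$. Set
\[
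m=\lceil\alpha n\rceil,\qquad T=\lceil n^{2/3}\rceil,\qquad K=\lceil n^{5/6}\rceil,\qquad \eta=\frac TK\log|\X|.
\]
Consider a graph with a fixed number, at most $rm$, of independent edges, each prescribed to be global or local. Draw $t$ uniformly from $\{0,\dots,K-1\}$. In every block, choose $t$ independent uniform vertices, the \emph{pins}, and reveal $X$ there. Edges and pins are \emph{observations}, each with a location and an output. Let $D$ consist of $t$ and all locations and outputs. All estimates below are for $n\to\infty$, \emph{uniformly in $r$ and in the numbers of global and local edges}.

Write $\mu_v$ and $\mu_I$ for the laws of $X_v$ and $X[I]$ given $D$. Write $Wp$ for the output law of a channel $W$ with input law $p$. The first lemma says that the posterior nearly factorizes. The second says that its marginals look alike in any two blocks. Both are proved in Appendix~\ref{lemmas}.

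\begin{lemma}\label{pin}
Let $I=(v_1,\dots,v_j)$ with $j\le T$, where the $v_i$ are fresh independent vertices, each uniform in a prescribed block. Then
$\E\KL(\mu_I\,\|\,\mu_{v_1}\otimes\dots\otimes\mu_{v_j})\le j\eta$.
\end{lemma}

\begin{lemma}\label{alike}
For a channel $W$ from $\X$ to $\Y$, let $A_b(W)=\frac1n\sum_{v\in V_b}h(W\mu_v)$. For any two blocks $b,b'$,
\[
\E\sup_W|A_b(W)-A_{b'}(W)|=o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{all}]
Let $I=(v_1,\dots,v_k)$ be a fresh edge, uniform in $V_{b_1}\times\dots\times V_{b_k}$. By Lemma~\ref{pin}, Pinsker's inequality and the uniform continuity of $h$,
\[
H(Y_I|I,D)=\E\,h(Q\mu_I)=\E\,h\big(Q(\mu_{v_1}\otimes\dots\otimes\mu_{v_k})\big)+o(1).
\]
Given $D$ and all the vertices but $v_i$, the last entropy has the form $h(W\mu_{v_i})$ for some channel $W$, so its average over $v_i$ is $A_{b_i}(W)$. By Lemma~\ref{alike}, changing $b_i$ changes the expectation by $o(1)$. Thus $H(Y_I|I,D)$ is the same for all $(b_1,\dots,b_k)$ up to $o(1)$. Global and local edges are both mixtures of these cases.

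Start from $rm$ global edges and make them local one at a time. By the chain rule, each step changes the mean entropy of all outputs, pins included, by $o(1)$. The pins contribute at most $rK\log|\X|$ to this entropy. Without them, \eqref{chain} shows that the initial value is $F_{rn}+O(r\sqrt n)$ and the final value is $rF_n+O(r\sqrt n)$. Indeed, $rm$ differs from a Poisson$(\alpha rn)$ variable by $O(r\sqrt n)$ in mean, and the final Binomial$(rm,1/r)$ number of edges in a block differs from a Poisson$(\alpha n)$ variable by $O(\sqrt n)$ in mean. Hence there is a sequence $\e_n\to0$ such that
\[
\Big|\frac{F_{rn}}{rn}-\frac{F_n}n\Big|\le\e_n\qquad\text{for all }r\ge2.
\]
Exchanging the roles of $r$ and $n$ gives $|F_n/n-F_r/r|\le\e_n+\e_r$. So $F_n/n$ is a Cauchy sequence, and Lemma~\ref{transfer} gives the remaining claims.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{pin} and \ref{alike}}\label{lemmas}

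\begin{proof}[Proof of Lemma \ref{pin}]
Let $D_u$ be the data with exactly $u$ pins per block, and let $a(u)=H(X_v|v,D_u)\in[0,\log|\X|]$ for a fresh uniform vertex $v$ of a block. By symmetry, $a(u)$ does not depend on the block. For each $i\le j$, the vertices $v_1,\dots,v_{i-1}$ can be completed to $T$ further pins in every block. Since conditioning reduces entropy, the chain rule gives $H(X[I]\,|\,I,D_u)\ge j\,a(u+T)$. The divergence in the lemma equals $\sum_ih(\mu_{v_i})-h(\mu_I)$, so its mean is at most
\[
\frac jK\sum_{u=0}^{K-1}\big(a(u)-a(u+T)\big)=\frac jK\sum_{u=0}^{T-1}\big(a(u)-a(u+K)\big)\le j\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{alike}]
We may take the blocks to be $V_1$ and $V_2$. The map $(W,p)\mapsto h(Wp)$ is uniformly continuous on a compact set. Up to an error $\e$, the supremum is therefore a maximum over a finite set of channels that does not depend on $n$ or $r$. So it suffices to treat one fixed $W$.

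For $b=1,2$, make $T$ extra observations: choose $J_b$ uniformly in $V_b^T$ and pass the coordinates of $X[J_b]$ independently through $W$. Let $B_b=\E[h(W^{\otimes T}\mu_{J_b})\,|\,D]$. Then $TA_b(W)-B_b$ is the divergence of $W^{\otimes T}\mu_{J_b}$ from the product of its marginals, averaged over $J_b$. It is nonnegative, and by data processing and Lemma~\ref{pin} its mean is at most $T\eta$.

The \emph{surprisal} of a set of observations is minus the logarithm of the probability of their outputs given their locations. Let $L_b$ be the surprisal of the observations in $D$ together with the extra ones in $V_b$. The contribution of $D$ cancels in $L_1-L_2$, so $B_1-B_2=\E[L_1-L_2|D]$. Hence
\begin{equation}\label{reduce}
\E|A_1(W)-A_2(W)|\le2\eta+\frac1T\,\E|L_1-L_2|.
\end{equation}
We show that $\E|L_1-L_2|=O(\sqrt n)$, so that the right side of \eqref{reduce} is $O(n^{-1/6})$.

Write each output as a function of the node variables at its location and of an independent noise variable. Let $U=V_1\cup V_2$. Let $\cF$ record $t$, the node variables outside $U$, which observations meet $U$, and the location and noise of those that do not. Given $\cF$, the following \emph{coordinates} are independent: $X_v$ for each $v\in U$, and the pair (location, noise) of each observation meeting $U$. Exchanging $V_1$ and $V_2$, along with their pins and extra observations, preserves the conditional law and exchanges $L_1$ and $L_2$. Thus $\E[L_1|\cF]=\E[L_2|\cF]$, and it remains to prove that $\E\Var(L_b|\cF)=O(n)$.

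The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a function $L$ of independent coordinates satisfies $\Var L\le\sum_\xi\E(L-L^\xi)^2$, where $L^\xi$ is any function that does not depend on the coordinate $\xi$. We let $L_b^\xi$ be the surprisal after deleting the $d_\xi$ observations that involve $\xi$. If $\xi$ belongs to an observation, then $d_\xi=1$. If $\xi=X_v$, then $d_\xi$ is the number $d_v$ of observations containing $v$.

Given all locations and the remaining outputs, $L_b-L_b^\xi=-\log p(Z)$, where $Z$ is the list of deleted outputs and $p$ is its conditional law. If $Z$ takes at most $N$ values, then $\pp\{-\log p(Z)>\log N+s\}\le e^{-s}$, and so $\E\log^2p(Z)\le(\log N+2)^2$. With $\kappa=\max(|\X|,|\Y|)$, this gives
\[
\E\Var(L_b|\cF)\le\E\sum_\xi(d_\xi\log\kappa+2)^2\le\sum_{v\in U}\E\big[(d_v\log\kappa+2)^2+d_v(\log\kappa+2)^2\big].
\]
Given $t$, each $d_v$ is a sum of independent indicators with total mean at most $(km+K+T)/n=O(1)$. Hence $\E d_v^2=O(1)$, and the sum is $O(n)$ uniformly in $r$.
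\end{proof}

\section{Edges with a fixed order}\label{order}
This appendix matters only for kernels that depend on the order of their inputs.

\begin{propo}
Theorem~\ref{all} remains true if the vertices of each edge enter $Q$ in increasing order.
\end{propo}

\begin{proof}
Let $F_n^<$ be the mean output entropy of $G^*$ with its edges sorted. The proof of Lemma~\ref{transfer} is unchanged, so it suffices to show that $F^<_n/n$ converges.

Give the vertices independent uniform marks $\theta_v\in(0,1]$, and labels $\tau_v=\lceil N\theta_v\rceil\in[N]$. By symmetry, sorting each edge by marks instead of indices leaves the mean output entropy equal to $F_n^<$. Sorting by labels, with ties broken by position in the edge, gives the same edge unless two of its distinct vertices share a label. The resulting mean output entropy $F_n^\tau$, with the labels known, therefore satisfies $|F_n^\tau-F_n^<|\le\alpha nc\binom k2/N$.

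Now consider the kernel with input alphabet $\X\times[N]$ that outputs its $k$ labels, together with a sample of $Q$ on the inputs sorted by label. By the chain rule, its mean output entropy is $F_n^\tau$ plus $\log N$ times the mean number of non-isolated vertices. That number is $n(1-e^{-k\alpha}+o(1))$, so $F_n^\tau/n$ converges by Theorem~\ref{all}. Letting $N\to\infty$ shows that $F_n^</n$ converges.
\end{proof}

The next example uses the failure of concavity of mutual information observed in \cite{KM}.

\begin{propo}\label{counter}
Let $k=2$ and $\alpha=1$. There is a kernel satisfying Hypothesis H such that $H^{(4)}(X|Y)>2H^{(2)}(X|Y)$, whichever fixed order is assigned to each pair of vertices.
\end{propo}

\begin{proof}
Let $\X=\mathbb F_2^2$. On input $(u_1,u_2)$, the kernel outputs $u_1$ with probability $1/4$, outputs $(\ell,\ell(u_2))$ with probability $1/6$ for each of the three nonzero linear forms $\ell$, and otherwise outputs a blank. Each function $Q(z|\cdot)$ depends on at most one input, so every $\Gamma_l$ is affine and the posterior is a product measure.

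Suppose that a vertex comes first in a fraction $s$ of its $n-1$ pairs. Its symbol is revealed a Poisson$(s/2)$ number of times and each of its three forms a Poisson$((1-s)/3)$ number of times, independently. With $w=e^{-(1-s)/3}$, its mean posterior entropy in bits is
\[
f(s)=e^{-s/2}\big(2w^3+3w^2(1-w)\big)=3e^{-2/3+s/6}-e^{-1+s/2}.
\]
Since $e^{(1-s)/3}<3$, we have $f''<0$ on $[0,1]$. For $n=2$ the total entropy is $f(0)+f(1)$. For $n=4$ the four values of $s$ sum to $2$ and at most one of them equals $1$, so some value lies in $(0,1)$. By strict concavity the total exceeds $2f(0)+2f(1)$.
\end{proof}

\end{document}
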